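\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Fscr}{\mathcal{F}}
\newcommand{\Pscr}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\law}[1]{\mathcal{L}_{#1}}
\DeclareMathOperator{\divv}{div}

\begin{document}
\title{An elementary construction of the Leibenson process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
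By a theorem of Barbu, Grube, Rehmeier and R\"ockner, the Barenblatt solutions of
\[
\partial_t u=\Delta_p u^q
\]
are the marginal densities of a nonlinear Markov process, the Leibenson process. It consists of the unique solutions with these marginals to a singular McKean--Vlasov SDE, and these solutions are probabilistically strong from every positive time on. We give a short proof of all these statements, existence included, using only It\^o calculus, SDEs with Lipschitz coefficients and Kolmogorov's extension theorem. The proof rests on one computation: a power of the rescaled radial part is a Jacobi diffusion in logarithmic time. This shows that the paths avoid all singularities of the coefficients, and it also identifies their marginals. The argument works whenever $d\geq 2$, $p\geq \frac d{d-1}$ and $q(p-1)>1$, a strictly larger range than the original one.
\end{abstract}

\section{Introduction}

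McKean \cite{McK} proposed to attach to a nonlinear parabolic PDE a family of path laws with a generalized Markov property, just as the Wiener measures are attached to the heat equation. Rehmeier and R\"ockner \cite{RR} turned this proposal into a general theory, which by now has many applications (see, e.g., \cite{ABR,BGRR,BRR,ORS}). The present paper concerns the case treated by Barbu, Grube, Rehmeier and R\"ockner in \cite{BGRR}, namely the Leibenson equation
\begin{equation}\label{eq:PDE}
\partial_t u=\Delta_p u^q=\divv\big(A[u]\nabla u\big),\qquad A[u]:=q^{p-1}|\nabla u|^{p-2}u^{(p-1)(q-1)},
\end{equation}
on $(0,\infty)\times\R^d$, together with its McKean--Vlasov SDE
\begin{equation}\label{eq:MV}
\begin{cases}
\dd X(t)=\nabla A[u(t)](X(t))\,\dd t+\sqrt{2A[u(t)](X(t))}\,\dd W(t),\\
\law{X(t)}(\dd x)=u(t,x)\,\dd x,\quad t>0.
\end{cases}
\end{equation}

\medskip
\textbf{The Barenblatt solutions.}
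For $q(p-1)>1$, equation \eqref{eq:PDE} has an explicit solution $w^y$ issuing from the Dirac measure at $y\in\R^d$, see Definition \ref{def:Bar}. At time $t$ it is supported in a ball of radius $R(t)$ around $y$. For $u=w^y$ the coefficients of \eqref{eq:MV} can be singular in two places. On the boundary of the ball the drift jumps and the diffusion coefficient vanishes like a square root. At the centre, unless $p=2$, the drift is unbounded and the diffusion coefficient tends to $0$ or to $\infty$.

\medskip
\textbf{Goals and results.}
Our aim is a simple proof of the main results of \cite{BGRR}, which are Theorems 2 and 3 of that paper. Our standing assumption is
\begin{equation}\label{H}\tag{H}
d\geq 2,\qquad p\geq\frac d{d-1},\qquad q(p-1)>1 .
\end{equation}
We reverse the order of \cite{BGRR}: strong solutions are constructed first, and the Markov process is then read off from them.

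\medskip
\noindent\textbf{Part 1: Strong solutions from positive times.}

\medskip
\noindent\textbf{Theorem 1 (see Thm.~\ref{thm:strong} for details).}
Assume \eqref{H} and let $\delta>0$, $y\in\R^d$. Equation \eqref{eq:MV} has a solution with $u(t)=w^y(\delta+t)$. Such solutions are pathwise unique, and they are adapted functionals of $X(0)$ and $W$.

\medskip
The idea is to follow the process $Z(t)=\big(|X(t)-y|/R(\delta+t)\big)^{p/(p-1)}$. The two singular sets become $\{Z=0\}$ and $\{Z=1\}$. In logarithmic time, the generator of $Z$ is a multiple of the Jacobi operator
\begin{equation}\label{eq:J}
Jg(\theta):=\theta(1-\theta)g''(\theta)+\big(\alpha(1-\theta)-(\gamma+1)\theta\big)g'(\theta),\qquad \theta\in(0,1),
\end{equation}
where $\alpha=\frac{d(p-1)}p$ and $\gamma=\frac{p-1}{q(p-1)-1}$. Assumption \eqref{H} says that $\alpha\geq1$ and $\gamma>0$. Applying $J$ to $-\log(\theta(1-\theta))$ shows that $Z$ reaches neither $0$ nor $1$, so $X$ only ever meets smooth coefficients. Applying $J$ to $\theta^n$ shows that $X$ keeps the Barenblatt marginals.

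\medskip
\noindent\textbf{Part 2: The nonlinear Markov process.}

\medskip
\noindent\textbf{Theorem 2 (see Thm.~\ref{thm:Markov} for details).}
Assume \eqref{H}. For all $\delta\geq0$ and $y\in\R^d$, equation \eqref{eq:MV} has exactly one solution law with $u(t)=w^y(\delta+t)$. These laws form a time-homogeneous nonlinear Markov process, the \emph{Leibenson process} of \cite{BGRR}.

\medskip
\textbf{Relation to earlier work.}
In \cite[Thm.~6.3, Cor.~6.5]{BGRR}, Theorem 1 is proved for $p>\frac d{d-1}$ and $q(p-1)>1+\frac{|p-2|}d$.\footnote{We refer to the version of August 2025. Its introduction prints the first condition as $p>\frac{d-1}d$; the precise statement to which it points, Theorem 6.3, has $p>\frac d{d-1}$.} In \cite[Thm.~5.6]{BGRR}, Theorem 2 is proved for $p>\frac d{d-1}$ and $q(p-1)>1+\frac{(2-p)_+}d$; the case $q=1$, $p>2$ goes back to \cite{BRR}. Both ranges are strictly contained in \eqref{H}.

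To our knowledge, the proof in \cite{BGRR} is so far the only one. There, existence comes from the superposition principle. Pathwise uniqueness comes from maximal function estimates for $BV$ functions and Muckenhoupt weights, and is combined with a restricted Yamada--Watanabe theorem. The Markov property comes from the extremality criterion of \cite{RR}. This criterion requires a uniqueness theorem for a degenerate linear PDE, which in part of the parameter range is proved by duality and parabolic regularity theory. None of these tools, and no result of \cite{BGRR}, enters our proofs of Theorems 1 and 2, and we do not distinguish cases in $p$ or $q$.

Closest to our method is the work of Ohta, Rehmeier and Suzuki \cite{ORS} on a different equation, the heat equation in a Minkowski normed space. They show that the radial part is a Bessel process, hence misses the singular point, and deduce pathwise uniqueness by localization. Credit for using non-attainment in this theory belongs to them. For existence, the Markov property and strong solvability they rely on superposition, on \cite{RR} and on Yamada--Watanabe. What we add is the Jacobi identity of Lemma \ref{lem:Jacobi}. It also handles the moving boundary, and since it yields the marginals as well, it lets us dispense with those three tools.

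The radial part of the Leibenson process was studied by Braun \cite{Braun}. He derived its semimartingale decomposition and observed that after rescaling its law does not depend on time; uniqueness is not the subject of his paper. For the one-dimensional porous medium equation, a construction without superposition was given in \cite{BCRV}. Our two uses of $J$ are classical. The first is Khasminskii's Lyapunov test \cite{Kha}, with the logarithm familiar from McKean's non-attainment argument. The second is the moment method for polynomial diffusions; see \cite{FL} for it and for McKean's argument.

\paragraph{Structure of the paper.}
Section \ref{sect:Bar} contains the definitions and the computation of the coefficients. Theorems 1 and 2 are proved in Sections \ref{sect:strong} and \ref{sect:Markov}. Section \ref{sect:FPE}, which is not needed for them, recovers two further results of \cite{BGRR}.

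\paragraph{Notation.}
We put $\R_+=[0,\infty)$, $\Cscr=C(\R_+,\R^d)$ and $\Cscr_0=\{\omega\in\Cscr:\omega(0)=0\}$, with the topology of locally uniform convergence. A map $\Cscr_0\to\Cscr$ is \emph{adapted} if, as a process, it is adapted to the canonical filtration completed under Wiener measure. The law of $X$ is $\law X$, and $\delta_y$ is the Dirac measure at $y$. Stochastic bases $(\Omega,\Fscr,(\Fscr_t),\PP)$ satisfy the usual conditions, and $W$ denotes a $d$-dimensional $(\Fscr_t)$-Brownian motion. We write $W^r:=W(r+\cdot)-W(r)$; this process is independent of $\Fscr_r$.

\section{Barenblatt solutions and their McKean--Vlasov SDE}\label{sect:Bar}

We use the solution concepts of \cite{BGRR}, including the convention $0\cdot\infty=0$ in $A[u]$.

\begin{dfn}\label{def:sol}
A \emph{weak solution} to \eqref{eq:MV} is a pair $(X,W)$ on a stochastic basis, with $X$ continuous and adapted, such that for $t>0$ the variable $X(t)$ has a density $u(t)$ with $u(t),A[u(t)]\in W^{1,1}_{\mathrm{loc}}(\R^d)$,
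\[
\E\int_0^T\big(A[u(t)]+|\nabla A[u(t)]|\big)(X(t))\,\dd t<\infty\qquad\text{for all }T>0,
\]
and \eqref{eq:MV} holds in integrated form. Then $\law X$ is a \emph{solution law}. Other time intervals are treated in the same way. The solution is \emph{strong} if $X=F(X(0),W)$ a.s.\ for a Borel map $F:\R^d\times\Cscr_0\to\Cscr$ such that $F(x,\cdot)$ is adapted for $\law{X(0)}$-a.e.\ $x$.
\end{dfn}

Since the marginals have densities, changing the coefficients on a Lebesgue null set of points $(t,x)$ affects neither of the two integrals in \eqref{eq:MV}.

\begin{dfn}[Barenblatt solutions, \cite{Bar}]\label{def:Bar}
Let
\[
m=\frac p{p-1},\qquad \beta=p+d(q(p-1)-1),\qquad \gamma=\frac{p-1}{q(p-1)-1},\qquad \kappa=\frac{q(p-1)-1}{pq}\beta^{-\frac1{p-1}} .
\]
For $t>0$ and $x,y\in\R^d$ set
\[
w^y(t,x):=t^{-d/\beta}\Big[C-\kappa\big(t^{-1/\beta}|x-y|\big)^m\Big]_+^\gamma ,
\]
where $C>0$ is chosen so that $\mu^y_t:=w^y(t,x)\,\dd x$ is a probability measure. Put $\mu_0^y:=\delta_y$.
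\end{dfn}

Equation \eqref{eq:MV} is invariant under translations of $\R^d$. In all proofs we therefore take $y=0$ and drop the superscript. Set
\[
\alpha:=\frac dm,\qquad \lambda:=\frac m{\beta\gamma},\qquad R(t):=\Big(\frac C\kappa\Big)^{1/m}t^{1/\beta},\qquad z(t,x):=\Big(\frac{|x|}{R(t)}\Big)^m .
\]
Then $\alpha\geq1$ by \eqref{H}, and $w=C^\gamma t^{-d/\beta}(1-z)_+^\gamma$. Consider the open set
\[
D:=\{(t,x)\in(0,\infty)\times\R^d:\ 0<z(t,x)<1\},
\]
and note that for $t>0$ we have $(t,x)\in D$ for $\mu_t$-a.e.\ $x$. Let $a(t,x):=A[w(t)](x)$. This function vanishes on $\{z>1\}$, because the two exponents in $A$ have the positive sum $q(p-1)-1$. On the null set $\{z=0\}\cup\{z=1\}$ we define $a:=0$ and $\nabla a:=0$.

\begin{lem}\label{lem:a}
\begin{enumerate}[(i)]
\item On $D$ we have
\begin{equation}\label{eq:a}
a\nabla w=-\frac{x}{\beta t}\,w\qquad\text{and}\qquad a=\frac{\lambda}{m^2t}\,\frac{1-z}{z}\,|x|^2 .
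\end{equation}
In particular, $\nabla a$ and $\sqrt{2a}$ are smooth on $D$.
\item For all $t,T>0$ we have $w(t),a(t)\in W^{1,1}(\R^d)$ and
\begin{equation}\label{eq:int}
\int_0^T\!\!\int_{\R^d}\big(a+|\nabla a|\big)(r,x)\,\mu_r(\dd x)\,\dd r<\infty .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) The constants satisfy $(m-1)(p-1)=1$ and
\[
(q\gamma\kappa m)^{p-1}=\beta^{-1},\qquad (q\gamma-1)(p-1)=\gamma,\qquad (qd+m)(p-1)=\beta+d .
\]
Writing $w=t^{-d/\beta}f^\gamma$ with $f=C-\kappa t^{-m/\beta}|x|^m$, we get on $D$
\[
a|\nabla w|=|\nabla w^q|^{p-1}=\Big(q\gamma\kappa m\,t^{-(qd+m)/\beta}f^{q\gamma-1}|x|^{m-1}\Big)^{p-1}=\frac{|x|}{\beta t}\,w .
\]
Since $\nabla w=-\frac{\gamma mz}{1-z}\frac{x}{|x|^2}\,w$, both identities follow.

(ii) By (i), $a(t,x)=\frac\lambda{m^2t}\big(R(t)^m|x|^{2-m}-|x|^2\big)_+$ for $x\neq0$. For fixed $t$, the functions $w(t)$ and $a(t)$ are thus compactly supported, continuous off the origin, and smooth off the origin and the sphere $\{z=1\}$. Inside the ball,
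\[
|\nabla w|\leq c_t(1-z)^{\gamma-1},\qquad a+|\nabla a|\leq c_t|x|^{1-m},
\]
and these bounds are integrable since $\gamma>0$ and $m<d+1$. So both functions are absolutely continuous on almost every line and belong to $W^{1,1}(\R^d)$. Finally, $a(t,x)=t^{2/\beta-1}a(1,t^{-1/\beta}x)$, and $\mu_t$ is the image of $\mu_1$ under $x\mapsto t^{1/\beta}x$. As $w(1)$ is bounded, the inner integral in \eqref{eq:int} equals $c\,r^{2/\beta-1}+c'r^{1/\beta-1}$ with finite constants $c,c'$.
\end{proof}

\paragraph{The linearized SDE.}
For $\delta\geq0$ consider the ordinary SDE
\begin{equation}\label{E}\tag{$\mathrm E_\delta$}
\dd X(t)=\nabla a(\delta+t,X(t))\,\dd t+\sqrt{2a(\delta+t,X(t))}\,\dd W(t),\qquad t\geq0,
\end{equation}
with no condition on the marginals. By Lemma \ref{lem:a} (ii),
\begin{equation}\label{eq:equiv}
\begin{gathered}
(X,W)\text{ is a weak solution to \eqref{eq:MV} with }u(t)=w(\delta+t)\\
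\iff\quad (X,W)\text{ solves \eqref{E} and }\law{X(t)}=\mu_{\delta+t}\text{ for all }t .
\end{gathered}
\end{equation}
The generator of \eqref{E} is $a\Delta+\nabla a\cdot\nabla=\divv(a\nabla\,\cdot\,)$. On functions of $z$ it reduces to the operator $J$ from \eqref{eq:J}.

\begin{lem}[Jacobi identity]\label{lem:Jacobi}
For $g\in C^2((0,1))$ we have on $D$
\[
\partial_t\, g(z)+\divv\big(a\nabla g(z)\big)=\frac\lambda t\,(Jg)(z),\qquad a|\nabla z|^2=\frac\lambda t\,z(1-z).
\]
\end{lem}

\begin{proof}
From $\nabla z=mzx/|x|^2$ and \eqref{eq:a} we obtain $a\nabla z=\frac\lambda{mt}(1-z)x$. Since $x\cdot\nabla z=mz$,
\[
a|\nabla z|^2=\frac\lambda t\,z(1-z),\qquad \divv(a\nabla z)=\frac\lambda t\big(\alpha(1-z)-z\big).
\]
Moreover, $\partial_tz=-\frac m{\beta t}z=-\frac\lambda t\gamma z$. Now apply the chain rule.
\end{proof}

\section{Strong solutions from positive times}\label{sect:strong}

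The precise form of Theorem 1 is as follows.

\begin{theorem}\label{thm:strong}
Assume \eqref{H} and let $\delta>0$, $y\in\R^d$. There is a weak solution to \eqref{eq:MV} with $\law{X(t)}=\mu^y_{\delta+t}$ for all $t\geq0$, and every such solution is strong. Two such solutions, on $\R_+$ or on an interval $[0,T]$, are indistinguishable if they share the stochastic basis, the Brownian motion and the initial value.
\end{theorem}

We shall use It\^o's existence and uniqueness theorem in the following form (see, e.g., \cite[Sections V.10--V.13]{RW}).

\medskip
\noindent\textbf{(Lip)} \emph{Let $b:\R_+\times\R^d\to\R^d$ and $\sigma:\R_+\times\R^d\to\R$ be bounded and Lipschitz. There is a Borel map $F:\R^d\times\Cscr_0\to\Cscr$, with $F(x,\cdot)$ adapted for each $x$, such that on any stochastic basis and for any $\Fscr_0$-measurable $\xi$ the process $F(\xi,W)$ solves $\dd X=b(t,X)\,\dd t+\sigma(t,X)\,\dd W$, $X(0)=\xi$. A process which solves this equation up to a stopping time agrees with $F(\xi,W)$ up to that time.}

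\subsection{The paths avoid the centre and the free boundary}

\begin{prop}\label{prop:flow}
For $\delta>0$ there is a Borel map $\Phi_\delta:\R^d\times\Cscr_0\to\Cscr$, with $\Phi_\delta(x,\cdot)$ adapted whenever $(\delta,x)\in D$, which has the following property. On any stochastic basis, let $\xi$ be $\Fscr_0$-measurable with $(\delta,\xi)\in D$ a.s. Then $X:=\Phi_\delta(\xi,W)$ solves \eqref{E} with $X(0)=\xi$, and a.s.
\[
(\delta+t,X(t))\in D\qquad\text{for all }t\geq0 .
\]
Every solution to \eqref{E} on $\R_+$ or on $[0,T]$ with the same $\xi$ and $W$ coincides with $X$.
\end{prop}

\begin{proof}
Let $V(\theta):=-\log\theta-\log(1-\theta)$ on $(0,1)$ and $V:=\infty$ elsewhere. Since $\alpha\geq1$ and $\gamma>0$,
\begin{equation}\label{eq:JV}
JV(\theta)=\alpha+\gamma+1-(\alpha-1)\frac{1-\theta}\theta-\gamma\frac\theta{1-\theta}\leq\alpha+\gamma+1,\qquad\theta\in(0,1).
\end{equation}
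The function $U(t,x):=V(z(\delta+t,x))$ is continuous from $\R_+\times\R^d$ to $[0,\infty]$, and it is finite exactly when $(\delta+t,x)\in D$. Hence $K_n:=\{t\leq n,\ U\leq n\}$ is compact, and the coefficients of \eqref{E} are smooth near $K_n$. Multiplying them by a cut-off function, we obtain an SDE with bounded Lipschitz coefficients which agrees with \eqref{E} on $K_n$. Let $F_n$ be its solution map from (Lip), and set
\[
X_n:=F_n(\xi,W),\qquad \tau_n:=n\wedge\inf\{t\geq0:U(t,X_n(t))\geq n\}.
\]
Up to time $\tau_n$, the process $X_n$ solves both \eqref{E} and the $(n+1)$-th equation. So $X_{n+1}=X_n$ on $[0,\tau_n]$, and $\tau_n\leq\tau_{n+1}$.

Let $T<n$ and $c:=\lambda(\alpha+\gamma+1)/\delta$. It\^o's formula, Lemma \ref{lem:Jacobi} and \eqref{eq:JV} give
\[
n\mathbf 1_{\{\tau_n\leq T\}}\leq U\big(T\wedge\tau_n,X_n(T\wedge\tau_n)\big)\leq U(0,\xi)+cT+N(T),
\]
where $N$ is a stochastic integral with bounded integrand. Conditioning on $\Fscr_0$, we find
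\[
\PP(\tau_n\leq T)\leq\E\Big[1\wedge\frac{U(0,\xi)+cT}n\Big]\xrightarrow{n\to\infty}0 .
\]
Thus $\tau_n\uparrow\infty$ a.s. On each bounded interval the sequence $(X_n)$ is therefore eventually constant, and its limit $X$ solves \eqref{E} and satisfies $U(t,X(t))<\infty$ for all $t$. Define $\Phi_\delta(x,\omega):=\lim_nF_n(x,\omega)$ if this limit exists in $\Cscr$, and as the constant path $x$ otherwise. This map is Borel, and $X=\Phi_\delta(\xi,W)$. If $(\delta,x)\in D$, the case $\xi=x$ shows that $\Phi_\delta(x,\cdot)$ is an a.s.\ limit of adapted maps, hence adapted.

If $Y$ is another solution, define $\tau_n'$ from $Y$ as $\tau_n$ was defined from $X_n$. By (Lip), $Y=X_n$ on $[0,\tau_n']$. This forces $\tau_n'=\tau_n$, so $Y=X$. For a solution on $[0,T]$, stop in addition at $T$.
\end{proof}

We record two consequences. First, as $\xi$ and $W$ are independent, $\law X$ is determined by $\law\xi$. Second, let $\delta,r\geq0$, and let $(X,W)$ solve \eqref{E}. Then $(X(r+\cdot),W^r)$ solves $(\mathrm E_{\delta+r})$, and so
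\begin{equation}\label{eq:restart}
X(r+\cdot)=\Phi_{\delta+r}\big(X(r),W^r\big)\quad\text{a.s.,}\qquad\text{provided that }(\delta+r,X(r))\in D\text{ a.s.}
\end{equation}

\subsection{The marginals are the Barenblatt solutions}

\begin{prop}\label{prop:marg}
If $\delta>0$ and $\law\xi=\mu_\delta$ in Proposition \ref{prop:flow}, then $\law{X(t)}=\mu_{\delta+t}$ for all $t\geq0$.
\end{prop}

\begin{proof}
Let $O$ be an orthogonal matrix. Since $a$ and $w$ are radial, $(OX,OW)$ also solves \eqref{E} with initial law $\mu_\delta$, whence $\law{OX}=\law X$. So $\law{X(t)}$ and $\mu_{\delta+t}$ are both rotation invariant, and it suffices to show that $z(\delta+t,\cdot)$ has the same distribution under both.

By polar coordinates, for every $r>0$ the distribution of $z(r,\cdot)$ under $\mu_r$ is the Beta law with density proportional to $\theta^{\alpha-1}(1-\theta)^\gamma$. Its moments $b_n$ satisfy
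\[
(n+\alpha+\gamma)\,b_n=(n-1+\alpha)\,b_{n-1},\qquad n\geq1 .
\]
Now let $Z(t):=z(\delta+t,X(t))\in(0,1)$ and $h_n(t):=\E[Z(t)^n]$. Apply It\^o's formula and Lemma \ref{lem:Jacobi} with $g(\theta)=\theta^n$. The stochastic integral has a bounded integrand by the second identity of that lemma. Since $J\theta^n=n(n-1+\alpha)\theta^{n-1}-n(n+\alpha+\gamma)\theta^n$, we obtain
\[
h_n'(t)=\frac{\lambda n}{\delta+t}\Big((n-1+\alpha)\,h_{n-1}(t)-(n+\alpha+\gamma)\,h_n(t)\Big),\qquad h_n(0)=b_n .
\]
We have $h_0\equiv1=b_0$. If $h_{n-1}\equiv b_{n-1}$, then the constant $b_n$ is the unique solution of this linear ODE. Hence $h_n\equiv b_n$ for all $n$, and a law on $[0,1]$ is determined by its moments.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strong}}

Take $\xi$ with law $\mu_\delta$ and an independent Brownian motion $W$. By Propositions \ref{prop:flow} and \ref{prop:marg} and by \eqref{eq:equiv}, the process $\Phi_\delta(\xi,W)$ is a weak solution to \eqref{eq:MV} with the required marginals. Conversely, every such solution solves \eqref{E} with $(\delta,X(0))\in D$ a.s. By Proposition \ref{prop:flow} it equals $\Phi_\delta(X(0),W)$ on its interval of definition. This proves that it is strong and pathwise unique.\qed

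\section{The nonlinear Markov process}\label{sect:Markov}

We recall the definition from \cite{RR}. Here $\pi_t$ denotes evaluation of a path at time $t$.

\begin{dfn}\label{def:NMP}
Let $\Pscr_0$ be a set of probability measures on $\R^d$. For $s\geq0$ and $\zeta\in\Pscr_0$, let $P_{s,\zeta}$ be a probability measure on $C([s,\infty),\R^d)$. This family is a \emph{nonlinear Markov process} if for all $s\leq r\leq t$ and $\zeta\in\Pscr_0$ the marginal $\eta:=P_{s,\zeta}\circ\pi_r^{-1}$ lies in $\Pscr_0$ and, for all Borel sets $\Gamma\subseteq\R^d$,
\begin{equation}\label{eq:MP}
P_{s,\zeta}\big(\pi_t\in\Gamma\,\big|\,\sigma(\pi_v:s\leq v\leq r)\big)=Q_{\pi_r}(\pi_t\in\Gamma)\qquad P_{s,\zeta}\text{-a.s.},
\end{equation}
where $(Q_x)_{x\in\R^d}$ is a regular conditional probability of $P_{r,\eta}$ given $\pi_r=x$.
\end{dfn}

Let $\Pscr_0:=\{\mu^y_\delta:\ y\in\R^d,\ \delta\geq0\}$. The pair $(\delta,y)$ can be read off from the support of $\mu_\delta^y$.

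\begin{theorem}\label{thm:Markov}
Assume \eqref{H}.
\begin{enumerate}[(i)]
\item For $s\geq0$ and $\zeta=\mu^y_\delta\in\Pscr_0$ there is exactly one solution law $P_{s,\zeta}$ to \eqref{eq:MV} on $[s,\infty)$ with marginals $\mu^y_{\delta+t-s}$, $t\geq s$. These laws form a nonlinear Markov process.
\item $P_{s,\zeta}$ is the image of $P_{0,\zeta}$ under $\omega\mapsto\omega(\cdot-s)$, and $P_{0,\zeta}$ is the image of $P_{0,\delta_y}$ under $\omega\mapsto\omega(\delta+\cdot)$.
\end{enumerate}
\end{theorem}

\subsection{Starting from a point source}

\begin{prop}\label{prop:zero}
There is a solution to $(\mathrm E_0)$ with $\law{X(t)}=\mu_t$ for all $t\geq0$, and its law is unique.
\end{prop}

\begin{proof}
\emph{Uniqueness.} By \eqref{eq:restart}, the law of $X(\varepsilon+\cdot)$ is determined for every $\varepsilon>0$. Together with $X(0)=0$, this determines all finite-dimensional distributions.

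\emph{Existence.} For $\varepsilon\in(0,1]$ take a Brownian motion $W$ and an independent $\xi$ with law $\mu_\varepsilon$. Put $X(\varepsilon+\cdot):=\Phi_\varepsilon(\xi,W^\varepsilon)$, and let $\Lambda_\varepsilon$ be the law of
\[
\big(X(t),\,W(t)-W(1)\big)_{t\geq\varepsilon}.
\]
If $\varepsilon<r\leq1$, then $X(r)$ has law $\mu_r$ by Proposition \ref{prop:marg} and is independent of $W^r$, and $X(r+\cdot)=\Phi_r(X(r),W^r)$ by \eqref{eq:restart}. So restriction to $[r,\infty)$ maps $\Lambda_\varepsilon$ to $\Lambda_r$. Kolmogorov's extension theorem, applied to the Polish spaces $C([\frac1n,\infty),\R^{2d})$, yields a continuous process $(X(t),B(t))_{t>0}$ whose restriction to each $[\varepsilon,\infty)$ has law $\Lambda_\varepsilon$.

Since $|X(t)|<R(t)\to0$ as $t\to0$, the process $X$ extends continuously by $X(0):=0$. The process $B$ is distributed as a Brownian motion minus its value at time $1$. Hence $B(0+)$ exists a.s., and $W:=B-B(0+)$ is a Brownian motion. For $r>0$ and $\varepsilon\leq r\wedge1$, the definition of $\Lambda_\varepsilon$ shows that $W^r$ is independent of $(X(t),W(t)-W(\varepsilon))_{\varepsilon\leq t\leq r}$. Letting $\varepsilon\to0$, we see that $W$ is a Brownian motion for the filtration generated by $(X,W)$, and so also for its usual augmentation.

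Again by the definition of $\Lambda_\varepsilon$, we have $\law{X(t)}=\mu_t$ and $X(\varepsilon+\cdot)=\Phi_\varepsilon(X(\varepsilon),W^\varepsilon)$. Proposition \ref{prop:flow} therefore gives
\[
X(t)=X(\varepsilon)+\int_\varepsilon^t\nabla a(r,X(r))\,\dd r+\int_\varepsilon^t\sqrt{2a(r,X(r))}\,\dd W(r),\qquad t\geq\varepsilon .
\]
By \eqref{eq:int} we may let $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Markov}}

Equation \eqref{eq:MV} does not depend explicitly on time, so its solutions on $[s,\infty)$ are exactly the time shifts of its solutions on $\R_+$. We may thus take $s=0$. Existence and uniqueness of $P_{0,\zeta}$ follow from \eqref{eq:equiv}, together with Propositions \ref{prop:flow} and \ref{prop:marg} if $\delta>0$, and with Proposition \ref{prop:zero} if $\delta=0$. The two image measures in (ii) are solution laws with the correct marginals, so (ii) follows from uniqueness.

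It remains to prove \eqref{eq:MP}. Let $(X,W)$ be a solution with law $P_{0,\zeta}$, and let $r\geq0$, so that $\eta=\mu_{\delta+r}\in\Pscr_0$. If $\delta=r=0$, the conditioning is trivial and both sides of \eqref{eq:MP} equal $P_{0,\zeta}(\pi_t\in\Gamma)$. Otherwise, let $Q_x$ be the law of the path $t\mapsto\Phi_{\delta+r}(x,W)(t-r)$, $t\geq r$. It is concentrated on $\{\pi_r=x\}$, and by Proposition \ref{prop:flow}
\[
P_{r,\eta}=\int_{\R^d}Q_x\,\eta(\dd x).
\]
Hence $(Q_x)$ is a regular conditional probability of $P_{r,\eta}$ given $\pi_r=x$. By \eqref{eq:restart} and the independence of $W^r$ and $\Fscr_r$,
\[
\PP\big(X(t)\in\Gamma\,\big|\,\Fscr_r\big)=Q_{X(r)}(\pi_t\in\Gamma),\qquad t\geq r .
\]
Conditioning on $\sigma(X(v):v\leq r)$ gives \eqref{eq:MP}.\qed

\section{Consequences for the linearized Fokker--Planck equation}\label{sect:FPE}

The proofs of the main theorems are complete. For comparison with \cite{BGRR} we add two statements which do use the superposition principle. Let $\delta\geq0$ and $a_\delta(t):=a(\delta+t,\cdot)$. A \emph{probability solution} to
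\begin{equation}\label{eq:FPE}
\partial_t\nu_t=\Delta(a_\delta\nu_t)-\divv(\nabla a_\delta\,\nu_t)
\end{equation}
on $[0,T]$ is a weakly continuous curve of probability measures which satisfies \eqref{eq:FPE} in the sense of distributions and has $\int_0^T\!\int(a_\delta+|\nabla a_\delta|)\,\dd\nu_t\,\dd t<\infty$. By the superposition principle \cite[Thm.~2.5]{Tre}, every such curve is the curve of marginals of a solution to \eqref{E}. The same holds on $\R_+$, by concatenation at integer times.

\begin{kor}
Assume \eqref{H} and let $\delta>0$. For every probability measure $\nu_0$ concentrated on $\{0<|x|<R(\delta)\}$, equation \eqref{eq:FPE} has at most one probability solution on $[0,T]$ starting from $\nu_0$.
\end{kor}

\begin{proof}
By superposition and Proposition \ref{prop:flow}, $\nu_t$ is the law of $\Phi_\delta(\xi,W)(t)$, where $\law\xi=\nu_0$.
\end{proof}

This contains \cite[Thm.~7.4]{BGRR}, where uniqueness is obtained among the solutions dominated by a multiple of $\mu_{\delta+t}$.

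\begin{rem}
Weak existence alone is proved in \cite[Thm.~4.4]{BGRR} for $d\geq1$, $q(p-1)>1$ and $p>\frac{d+1}d$, that is, $m<d+1$. Lemma \ref{lem:a} holds in this range with the same proof (for $d=1$, the condition $m<2$ makes $a(t)$ continuous at the origin). For $\varphi\in C_c^2(\R^d)$, scaling, \eqref{eq:a} and integration by parts give
\[
\frac{\dd}{\dd t}\int\varphi\,\dd\mu_t=\int\frac{x\cdot\nabla\varphi}{\beta t}\,\dd\mu_t=-\int a\nabla w\cdot\nabla\varphi\,\dd x=\int(a\Delta\varphi+\nabla a\cdot\nabla\varphi)\,\dd\mu_t .
\]
So $(\mu_t)$ is a probability solution to \eqref{eq:FPE} with $\delta=0$, and superposition yields a weak solution, as in \cite{BGRR}. When $m>d$, however, we have $\alpha<1$ and the bound \eqref{eq:JV} fails at the centre. Like \cite{BGRR}, we make no uniqueness claim in that case, and we do not claim that the solution is strong for $\delta=0$.
\end{rem}

\end{document}
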